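# The exceptional set for maximum likelihood thresholds of linear concentration models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein, Gortler and Theran proved that the maximum likelihood threshold of an $m$-dimensional linear concentration model in $n$ variables is given by a dimension count, outside an exceptional set of codimension at least one. We determine the exact codimension of this set for all sufficiently large $n$ and every $m$, and we identify its largest part. The codimension is always at least $(n-1)^2$ and is typically of order $n^3$. For every $n$, we also replace genericity by an explicit rank condition and prove a sharp lower bound valid for all models.

## 1. Results

Let $\mathcal S$ be the space of symmetric $n\times n$ matrices, with the pairing $\operatorname{tr}(AB)$. Put
$$T(x)=\tfrac{x(x+1)}2,\qquad N=T(n),\qquad N_e=ne-\tbinom e2 .$$
A *model* is a real subspace $L\subseteq\mathcal S$ containing a positive definite matrix. Write $m=\dim L$ and $c=N-m$. Models form an open subset of $\operatorname{Gr}(m,\mathcal S)$, and codimensions of sets of models are taken there.

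The *maximum likelihood threshold* $\operatorname{mlt}(L)$ is the least $e$ such that, for almost every positive semidefinite (PSD) matrix $S$ of rank $e$, the function $\operatorname{tr}(SK)-\log\det K$ attains its minimum over positive definite $K\in L$. Define
$$d=\min\{e: m\le N_e\},\qquad \mathcal E=\{L\text{ a model of dimension } m:\ \operatorname{mlt}(L)\ne d\}.$$
The *exceptional set* $\mathcal E$ is semialgebraic.

**Previous work.** The main theorem of Bernstein, Gortler and Theran [BGT] says that $\mathcal E$ lies in a proper subvariety, that is, $\operatorname{codim}\mathcal E\ge1$. To my knowledge no better general bound is known. Theirs is the result reported in the 2026 survey [Be], which asks for an understanding of non-generic models. For an individual model, the generic completion rank is an upper bound on the threshold [U, BGT], and it is not always attained [BS]. Lower bounds and exact values are known for classes of graphical models [BS, BDG+] and coloured graphical models [U, HKS].

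**New results.** For a subspace $W$, let $\mathcal S_W$ be the space of symmetric matrices with column space in $W$. Put
$$\mathcal B_e=\{L:\ \dim (L_{\mathbb C}\,v)\le e\text{ for some }0\neq v\in\mathbb C^n\},\qquad \Delta_e=(n-e)(m-e)-(n-1).$$
For example, a graphical model with a vertex of degree less than $e$ lies in $\mathcal B_e$.

**Theorem 1.1.** There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$. The set $\mathcal E$ is empty if $m\le3$ or $m\ge N-2$. Otherwise
$$\operatorname{codim}\mathcal E=\begin{cases}3(N-m)-2(n-2),&4\le m\le n,\\[2pt] (n-d+1)(m-d+1)-(n-1),& n<m\le N-3.\end{cases}$$
Outside a subset of strictly larger codimension, every $L\in\mathcal E$ satisfies $L_{\mathbb C}\supseteq\mathcal S_R$ for some plane $R$ in the first case, and $L\in\mathcal B_{d-1}$ in the second.

The smallest of these codimensions is $(n-1)^2$, attained at $m=n+1$. The codimension has order $n^3$ when $m/N$ stays away from $0$ and $1$. We also measure every smaller value of the threshold.

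**Theorem 1.2.** Let $n\ge n_0$ and $1\le e<d$. The set of models with $\operatorname{mlt}(L)\le e$ is empty if $c\le n-e$. Otherwise it has codimension exactly $\Delta_e$, and its part outside $\mathcal B_e$ has strictly larger codimension.

I have not computed $n_0$. The next theorem holds for every $n$.

**Theorem 1.3.** Let $L$ be any model.

1. Suppose that, for every $\rho\ge1$, the set of real matrices of rank $\rho$ in $L^\perp$ is empty or has dimension at most $c-T(n-\rho)$. Then $\operatorname{mlt}(L)=d$.
2. The same conclusion holds if every nonzero real matrix in $L^\perp$ has rank greater than $2(n-d)$.
3. If $c\ge2$, then $\operatorname{mlt}(L)\ge n+1-c$. This is sharp for all $2\le c\le n$.

Matrices of rank $\rho$ have codimension $T(n-\rho)$ in $\mathcal S$, so a generic $L$ satisfies the hypothesis of part 1. Thus part 1 contains the theorem of [BGT].

**Method.** Section 2 is a dimension version of the Barvinok–Pataki face argument [Ba, P], an argument also used in [BGT]. It forces an exceptional model to have an excess intersection with a rank locus. Section 5 counts the conditions that this imposes on $L$, one generator at a time. A related strategy for excess intersections appears in [T]. Section 6 uses the projective second fundamental form [GH].

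## 2. Positivity

Fix $e$ and put $h=n-e$. Let $\mathbb G$ be the Grassmannian of $h$-dimensional subspaces of $n$-space, so $\dim\mathbb G=he$. Note that
$$N_e=N-T(h)=he+T(e).$$
Write $M=L^\perp$ and regard its elements as quadratic forms. The space $\mathcal S_W^\perp$ consists of the forms vanishing on $W$. For subspaces $C\subseteq L$ and $G\subseteq M$, and for $W\in\mathbb G$, put
$$s_C(W)=\dim(C\cap\mathcal S_W),\qquad f_G(W)=\dim(G\cap\mathcal S_W^\perp).$$
Linear algebra gives
$$\dim(C^\perp\cap\mathcal S_W^\perp)=N_e-\dim C+s_C(W),\qquad \dim(G^\perp\cap\mathcal S_W)=T(h)-\dim G+f_G(W).\tag{1}$$
In particular, $s_L-f_M=m-N_e$.

By [BGT, Theorem 2.1], the minimum exists for $S$ if and only if no nonzero PSD matrix $\Omega\in L$ has $\Omega S=0$. Taking $W=\ker S$ gives:

> **Criterion.** $\operatorname{mlt}(L)\le e$ if and only if, for almost every real $W\in\mathbb G$, the space $L\cap\mathcal S_W$ contains no nonzero PSD matrix.

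By separation, this condition on $W$ says that some form in $M$ is positive definite on $W$. Clearly $1\le\operatorname{mlt}(L)\le n$.

**Lemma 2.1.** Let $L$ be a model with $m>N_e$, and let $L'\subsetneq L$ be a subspace. Then the set of real pairs
$$P_e=\{(W,\Omega):\ W\in\mathbb G,\ \ \Omega\in(L\setminus L')\cap\mathcal S_W,\ \ \Omega\succeq0\}$$
has dimension at least $m-T(e)$.

*Proof.* For $e=0$ this is clear. Let $e\ge1$, and let $P'\subseteq P_{e-1}$ consist of the pairs $(W',\Omega)$ with $\operatorname{rank}\Omega\le h$. We show fibre by fibre that $\dim P'\ge\dim P_{e-1}-1$.

Let $K$ be the cone of PSD matrices in $L\cap\mathcal S_{W'}$, and suppose $K\not\subseteq L'$. If $K$ has no element of rank $h+1$, the two fibres over $W'$ agree. Otherwise $K$ is a closed, pointed, full-dimensional cone in $L\cap\mathcal S_{W'}$, a space of dimension at least $m-N_{e-1}\ge2$. Such a cone is the convex hull of its boundary, so some boundary point lies outside $L'$. Near that point the boundary has dimension $\dim K-1$, and it consists of matrices of rank at most $h$. This proves the claim.

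Now consider the triples $(W',W,\Omega)$ with $(W,\Omega)\in P_e$, $W\subset W'$ and $\dim W'=h+1$. They surject onto $P'$, and they map to $P_e$ with fibres $\mathbb P^{e-1}$. Hence $\dim P_e\ge\dim P_{e-1}-e$, and induction finishes the proof. ∎

## 3. Large families

From now on, spaces are complex unless stated otherwise, and we identify a model with its complexification. The real points of a complex variety of dimension $r$ have dimension at most $r$. We use the following classical case of Bertini's theorem.

> **(B)** A linear space of quadratic forms of rank at most $2$ either has a common linear factor or consists of forms in two fixed linear forms.

Fix integers $1\le e<n$, $t\ge1$ and $\delta\ge0$ with
$$m=N_e+t-\delta,\qquad\text{equivalently}\qquad c=T(h)-t+\delta .$$

A *family* is an irreducible, locally closed, scaling-invariant set of nonzero matrices of constant rank.

- A family $Y\subseteq M$ of rank $\rho$ is *large* if the pairs $(W,Q)$ with $Q\in Y\cap\mathcal S_W^\perp$ form a set of dimension at least $he+\delta$. Its *excess* is $\operatorname{ex}Y=\dim Y-c+T(n-\rho)$.
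- A family $Z\subseteq L$ of rank $k$ is *large* if the pairs $(W,\Omega)$ with $\Omega\in Z\cap\mathcal S_W$ form a set of dimension at least $he+t$. Its *excess* is $\operatorname{ex}Z=\dim Z-m+T(n-k)$.

We always write $y=\dim Y$, $z=\dim Z$ and $g=\dim\operatorname{span}Y$.

Let $B\subseteq\mathbb G$ be irreducible and locally closed, of codimension $i$. If $f_G$ is constant and positive on $B$, the spaces $G\cap\mathcal S_W^\perp$ form a vector bundle over $B$. The matrices of maximal rank in the closure of its image form a family in $G$, which is large if $f_G\ge i+\delta$. Likewise, if $s_C$ is constant and positive on $B$, we get a family in $C$, which is large if $s_C\ge i+t$.

Call $B$ *bad* if $f_M$ is constant on $B$ and at least $\max(1,i+\delta)$. Then $s_L\ge i+t$ on $B$, so $B$ gives large families $Y_B\subseteq M$ and $Z_B\subseteq L$.

**Lemma 3.1.** A large family $Z\subseteq L$ of rank $k$ satisfies
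$$z\ge ke+t,\qquad \operatorname{ex}Z\ge T(h-k).\tag{2}$$
For a large family $Y\subseteq M$ of rank $\rho$, there are integers $a,b\ge0$ with $\rho=2a+b$ such that, writing $r=h-a$ and $w=a+b$, we have $1\le w\le e$ and
$$y\ge\delta+T(a)+rw,\qquad \operatorname{ex}Y\ge t+r(e-a)+T(e-w).\tag{3}$$
Moreover,
$$\rho\le2h-2,\qquad w\le h,\qquad y\ge \tfrac{wh}3,\qquad y\ge\delta+h,\qquad y\ge\delta+2h-1\ \text{ if }w\ge2.\tag{4}$$

*Proof.* The spaces $W$ containing a given $k$-dimensional space form a set of dimension $(h-k)e$. Hence $z\ge ke+t$. The identity $T(n-k)=T(e)+e(h-k)+T(h-k)$ gives the rest of (2).

Let $Q$ have rank $\rho$. Consider the $W$ with $Q|_W=0$ and $\dim(W\cap\ker Q)=r$. The image of such a $W$ modulo $\ker Q$ is isotropic of dimension $a=h-r$, so $b=\rho-2a\ge0$. The inequality $r\le n-\rho$ says that $w\le e$. Choosing the intersection, the image and a lift shows that these $W$ form a set of dimension
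$$r(n-\rho-r)+\big(a(\rho-a)-T(a)\big)+a(n-\rho-r)=he-rw-T(a).$$
Largeness therefore gives the first inequality of (3) for some $r$. The second follows from
$$T(h)=T(a)+ar+T(r),\qquad T(n-\rho)=T(r)+r(e-w)+T(e-w).$$

Since $y\le c$, we get $rb\le T(r)-t$. Thus $r\ge1$ and $2b\le r$, which gives the first two bounds in (4). Next,
$$T(a)+rw=\big(h+(h-1)+\dots+(h-a+1)\big)+rb.$$
This is at least $h$, and at least $2h-1$ if $w\ge2$. It is also at least $ah/2+rb$. The last expression is at least $wh/2$ if $r\ge h/2$. Otherwise $b\le a/2$, and it is at least $wh/3$. ∎

Call $C$ *dependent* if $s_C>0$ on all of $\mathbb G$. By semicontinuity, it suffices to check this on a Zariski dense set. Thus a model with $\operatorname{mlt}(L)>e$ is dependent. The *main family* of a dependent $C$ is the family obtained from the open set where $s_C$ is minimal. Its span is again dependent.

**Lemma 3.2.** A dependent space has dimension at least $T(e+1)$.

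*Proof.* The dependent subspaces of $\mathcal S$ of a given dimension form a closed $GL_n$-invariant subset of a Grassmannian. If it is nonempty, Borel's fixed point theorem gives a member fixed by the upper triangular group. This member is spanned by monomials $x_ix_j$ and is closed under lowering indices. It meets $\mathcal S_W$ nontrivially for $W=\langle x_{e+1},\dots,x_n\rangle$, so it contains some $x_ix_j$ with $i,j>e$. Hence it contains all quadratic monomials in $x_1,\dots,x_{e+1}$. ∎

**Proof of Theorem 1.3.** The proof of Lemma 3.1 does not use irreducibility, and it applies equally to semialgebraic sets of real matrices, with real dimensions.

Suppose $\operatorname{mlt}(L)>d$. Take $e=d$, $t=1$ and $\delta=N_d-m+1$. Then $f_M\ge\delta\ge1$ everywhere.

Suppose instead that $\operatorname{mlt}(L)\le e<d$. Take $\delta=0$ and $t=m-N_e$. Lemma 2.1 with $L'=0$ gives $\dim P_e\ge he+t$, while the projection of $P_e$ to $\mathbb G$ is a null set. Partition this projection by the value of $s_L$. Some piece, of codimension $i\ge1$, has $s_L\ge i+t$ and hence $f_M\ge i$.

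In both cases, the real pairs $(W,Q)$ with $0\ne Q\in M\cap\mathcal S_W^\perp$ have dimension at least $he+\delta$. So, for some $\rho$, the set $Y$ of real rank-$\rho$ matrices in $M$ satisfies (3) and (4). The bound $\operatorname{ex}Y\ge1$ proves part 1. Taking $e=d$ or $e=d-1$, the bound $\rho\le2h-2\le2(n-d)$ proves part 2.

Next we show that
$$\operatorname{mlt}(L)\le e<d\quad\Longrightarrow\quad h+1\le c<T(h),\ \text{ and hence } h\ge3.\tag{5}$$
We have $h\le y\le c<T(h)$, so $h\ge2$. Suppose $c=h$. Then $w=1$ by (4), and $Y$ has interior in $M$. So all forms in $M$ have rank at most $2$.

If $h\ge3$, none of these forms is positive definite on any $W$. Let $h=2$. The nonzero forms in $M$ are indefinite, being orthogonal to a positive definite matrix. By (B), they either have a common real linear factor or depend on two fixed real linear forms. In neither case is one of them positive definite on a general plane $W$. This contradicts the Criterion and proves (5).

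If $\operatorname{mlt}(L)=e\ge d$ and $c\ge2$, then $c\ge\max(2,T(h))\ge h+1$. Together with (5), this proves the inequality in part 3. Generic models attain it for $c=2,3$. For $4\le c\le n$, apply Lemma 4.1 below with $e=n+1-c$. ∎

## 4. Constructions

For fixed $v\ne0$, the map $A\mapsto Av$ from $\mathcal S$ to $n$-space is onto. So the Schubert condition $\dim Lv=e'$, where it can be met, has codimension $(n-e')(m-e')$. Letting $v$ vary gives, for $e<d$,
$$\operatorname{codim}\mathcal B_e\ge\Delta_e.\tag{6}$$

**Lemma 4.1.** If $1\le e<d$ and $c\ge h+1$, the models with $\operatorname{mlt}(L)\le e$ form a nonempty set of codimension at most $\Delta_e$.

*Proof.* The real pairs $([v],L)$ with $\dim Lv=e$ form a manifold of dimension $mc-\Delta_e$. Put $L_v=\{\Omega\in L:\Omega v=0\}$. Consider the open subset on which $L$ is a model and $L_v$ contains no nonzero PSD matrix.

For general $W$ we have $W\cap Lv=0$, so $L\cap\mathcal S_W\subseteq L_v$. Hence $\operatorname{mlt}(L)\le e$ on this open subset. It remains to find a point of it at which the projection to $L$ is an immersion.

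Let $v$ be the last coordinate vector. The hypotheses give $n\ge4$ and $n-1\le m-e\le T(n-1)-1$. Choose an $(m-e)$-dimensional space $A$ of traceless matrices, supported in the upper left block of size $n-1$, whose $(n-1)$-st rows span $\mathbb R^{n-1}$. Set
$$L=A+\mathbb RI+\langle E_{in}+E_{ni}:i<e\rangle .$$
Then $L_v=A$, so this point lies in the open subset.

A tangent vector $\dot v$ killed by the projection satisfies $A\dot v\subseteq Lv$, as one sees by differentiating $\Omega v=0$. Every vector of $Lv$ has $(n-1)$-st coordinate zero. The choice of $A$ therefore forces $\dot v\in\mathbb Rv$. ∎

**Lemma 4.2.** If $4\le m\le n$, the models containing $\mathcal S_R$ for a real plane $R$ are exceptional, and they have codimension $3c-2(n-2)$. If $c=3$ and $n\ge4$, then $\mathcal E$ is nonempty and $\operatorname{codim}\mathcal E\le\Delta_{d-1}$.

*Proof.* In the first case $d=1$. Every hyperplane $W$ contains a nonzero $v\in R$, and then $vv^{\mathsf T}\in L\cap\mathcal S_W$. So $\operatorname{mlt}(L)>1$.

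The pairs $(R,L)$ with $\mathcal S_R\subseteq L$ have dimension $2(n-2)+(m-3)c$, and models form a nonempty open subset. For fixed $R$, the $L$ containing a rank-one matrix outside $\mathcal S_R$ have dimension at most $(n-1)+(m-4)c<(m-3)c$. So a general such $L$ determines $R$, and the codimension follows.

In the second case $d=n-2$. Take $M=vU$, where $U$ is a three-dimensional space of real linear forms and $v\notin U$ is another real linear form. All nonzero forms in $M$ are indefinite, so $M^\perp$ is a model. None is positive definite on a plane, so its threshold exceeds $n-2$. These spaces depend on $(n-1)+3(n-3)=3m-\Delta_{n-3}$ parameters. ∎

## 5. Counting conditions

All fields of definition are countable subfields of $\mathbb C$. Write $\operatorname{td}(x/F)$ for the transcendence degree of $F(x)$ over $F$. A point chosen *generically* is generic over a field of definition of everything chosen before it. Define
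$$D(L)=mc-\operatorname{td}(L/\mathbb Q).$$
This is the codimension of the smallest variety over $\overline{\mathbb Q}$ containing $L$. A semialgebraic set cannot be covered by countably many varieties of smaller dimension. Therefore:

> If $D(L)>r$ for every $L$ in a semialgebraic set, that set has codimension greater than $r$.

A *state* is a triple $(F,C,G)$, where $C\subseteq L$ and $G\subseteq M$ are subspaces defined over $F$. Put $m'=m-\dim C$ and $c'=c-\dim G$. The *potential* of the state is
$$m'c'-\operatorname{td}(L/F).$$
It is nonnegative, because $C\subseteq L\subseteq G^\perp$. The initial state $(\mathbb Q,0,0)$ has potential $D(L)$. We bound $D(L)$ from below by repeatedly lowering the potential.

For a tuple $x$, put
$$I(x)=\operatorname{td}(x/F)-\operatorname{td}(x/F(L))=\operatorname{td}(L/F)-\operatorname{td}(L/F(x)).$$
The second expression shows that $I$ does not decrease when $x$ is enlarged. For $\bar Q\in M/G\subseteq C^\perp/G$ and $\bar\Omega\in L/C\subseteq G^\perp/C$, put
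$$\varepsilon(\bar Q)=m'-I(\bar Q),\qquad\varepsilon(\bar\Omega)=c'-I(\bar\Omega).$$

**Lemma 5.1.** Let $Q\in M\setminus G$ have class $\bar Q$ in $M/G$.

1. (*Single step.*) Passing to $(F(\bar Q),\,C,\,G+\mathbb CQ)$ lowers the potential by $\varepsilon(\bar Q)$.
2. (*Double step.*) If $\varepsilon(\bar Q)\ge1$, there is $\Omega\in L\setminus C$ such that passing to $(F(\bar Q,\bar\Omega),\,C+\mathbb C\Omega,\,G+\mathbb CQ)$ lowers the potential by at least $\bar y=\operatorname{td}(\bar Q/F(L))$.

The same statements hold with the roles of $L$ and $M$ exchanged.

*Proof.* Part 1 is immediate from the definitions.

For part 2, let $X\subseteq C^\perp/G$ be the variety over $\bar F$ with generic point $\bar Q$. Its tangent space $\Theta$ at $\bar Q$ has dimension $x=\bar y+m'-\varepsilon(\bar Q)$. The variety over $\overline{F(L)}$ with generic point $\bar Q$ lies in $X\cap(M/G)$. So $\Theta$ meets $M/G$ in dimension at least $\bar y$, and
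$$\dim(\Theta+M/G)\le m'+c'-\varepsilon(\bar Q)<m'+c'=\dim (C^\perp/G).$$
Hence the annihilator of $\Theta$ in $G^\perp/C$ meets $L/C$ nontrivially. Choose $\bar\Omega$ generically in this intersection. Since $\Theta$ is defined over $\bar F(\bar Q)$,
$$\operatorname{td}(\bar Q,\bar\Omega/F)\le x+(m'+c'-x),\qquad \operatorname{td}(\bar Q,\bar\Omega/F(L))\ge\bar y+1.$$
Thus $I(\bar Q,\bar\Omega)\le m'+c'-1-\bar y$, while the product $m'c'$ drops by $m'+c'-1$. ∎

**Corollary 5.2.** If families in $M$, each of excess at least $\epsilon$, together span a space of dimension $j$, then $D(L)\ge j\epsilon$. The same holds for families in $L$.

*Proof.* Make $j$ single steps, each at a generic point $Q$ of a family $Y$ not contained in the current $G$. Here $m'=m$ and $I(\bar Q)\le I(Q)\le N-T(n-\rho)-y$. So $\varepsilon(\bar Q)\ge\operatorname{ex}Y$. ∎

**Lemma 5.3.** Fix a state and a bad set $B$. Choose generically $W\in B$, $Q\in M\cap\mathcal S_W^\perp$ and $\Omega\in L\cap\mathcal S_W$.

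1. If $C$ contains no large family, then $\varepsilon(\bar Q)\ge1$.
2. If $G$ contains no large family and $s_C<t$ somewhere on $\mathbb G$, then $\varepsilon(\bar Q)\ge1$ or $\varepsilon(\bar\Omega)\ge1$.

*Proof.* Let $B'\subseteq\mathbb G$ be the variety over $\bar F$ with generic point $W$, and let $i'$ be its codimension. By (1),
$$\operatorname{td}(W,Q/F)\le he-i'+N_e-\dim C+s_C(W),\qquad \operatorname{td}(W,Q/F(L))\ge he+\delta,$$
$$\operatorname{td}(W,\Omega/F)\le he-i'+T(h)-\dim G+f_G(W),\qquad \operatorname{td}(W,\Omega/F(L))\ge he+t .$$
Monotonicity of $I$ now gives
$$\varepsilon(\bar Q)\ge i'+t-s_C(W),\qquad \varepsilon(\bar\Omega)\ge i'+\delta-f_G(W).$$
The numbers $s_C(W)$ and $f_G(W)$ are the values of $s_C$ and $f_G$ on a dense open subset of $B'$.

If $s_C(W)\ge i'+t$, then $C$ contains a large family. This proves part 1.

For part 2, suppose first that $i'+\delta\ge1$. Then $f_G(W)<i'+\delta$, since otherwise $G$ would contain a large family. If $i'+\delta=0$, then $B'=\mathbb G$, and so $s_C(W)<t$. ∎

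## 6. Spans of families of quadrics

Let $Y$ be a family of rank $\rho$, and let $Q$ be a smooth point of it. Choose coordinates with $Q=\operatorname{diag}(I_\rho,0)$. Nearby matrices of rank $\rho$ have the form
$$\begin{pmatrix}A&\xi\\ \xi^{\mathsf T}&\xi^{\mathsf T}A^{-1}\xi\end{pmatrix}.$$
Let $\Xi_Q$ be the space of upper right blocks of vectors in $T_QY$. Then $\dim\Xi_Q\ge y-T(\rho)$. Put
$$\sigma(Y)=\max_Q\ \dim\operatorname{span}\{\xi^{\mathsf T}\xi:\xi\in\Xi_Q\}.$$
The maximum is attained at a general point. On $Y$, the lower right block vanishes to second order at $Q$, with quadratic term $\xi^{\mathsf T}\xi$. Projecting $\operatorname{span}Y$ to that block gives
$$g\ge y+\sigma(Y);\qquad\text{in particular, } g\ge T(y)\text{ if }\rho=1.\tag{7}$$
These bounds apply equally to families in $L$.

**Lemma 6.1.** Let $Y$ have rank at most $2$, dimension $y\ge3$, and no common linear factor. Then $g\ge6y/5$, unless $\overline Y$ is the three-dimensional space of forms in two fixed linear forms.

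*Proof.* By (7) we may assume $\rho=2$. If $g=y$, apply (B). Otherwise $g\ge y+1$, which suffices for $y\le5$.

Let $y\ge6$. Locally on $Y$, write $Q=uv$ with linear forms $u,v$ depending analytically on $Q$. Up to a linear change, $\xi$ is the pair $(\dot u,\dot v)$ modulo $\langle u,v\rangle$, and $\xi^{\mathsf T}\xi$ is the product of these two classes.

Suppose $\dot u\in\langle u,v\rangle$ for all tangent vectors on an open set. Since $[u]$ is nonconstant, it then traces a curve whose tangent line contains $[v]$. This gives $y\le3$, which is false. The same applies to $v$.

So, at a general $Q$, neither class vanishes identically on $\Xi_Q$. By unique factorization, the product map on $\Xi_Q$ has general fibres of dimension at most one. Hence $\sigma(Y)\ge y-4$, and $g\ge2y-4\ge6y/5$. ∎

**Lemma 6.2.** Consider a sequence of spaces $L$ with $n\to\infty$ and $m\ge(1-o(1))n$. Suppose each $M$ contains a family $Y$ of a fixed rank $\rho$, with no common linear factor, such that
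$$y\ge\rho n/2-O(1),\qquad \sigma(Y)=o(n^2).$$
Then $D(L)\ge(2-o(1))nm$ along a subsequence.

*Proof.* Choose a smooth point $Q$ of each $Y$. Consider subsequences, together with subspaces $U\subseteq\mathbb C^\rho$ of constant dimension $a$, such that
$$\Xi'=\{\xi\in\Xi_Q:\text{ all columns of }\xi\text{ lie in }U\}$$
has codimension $o(n)$ in $\Xi_Q$. The choice $U=\mathbb C^\rho$ qualifies. Make a choice with $a$ minimal. Comparing dimensions gives $a\ge\rho/2$.

By minimality, there is $\eta>0$ such that, for large $n$ and every $0\ne\lambda\in U^*$, the map $\xi\mapsto\lambda\xi$ on $\Xi'$ has rank at least $\eta n$.

Let $p=\lfloor\eta n/(2\rho)\rfloor$. We can choose $\xi_1,\dots,\xi_p\in\Xi'$ of rank $a$ with independent row spaces. Indeed, let $J$ be the sum of the row spaces already chosen. For each $\lambda\ne0$, the condition $\lambda\xi\in J$ has codimension at least $\eta n/2>\dim\mathbb P(U^*)$. So a general $\xi$ avoids all these conditions.

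Suppose the standard bilinear form were nonzero on $U$. Then the matrices $\xi_i^{\mathsf T}\xi_j+\xi_j^{\mathsf T}\xi_i$, for $i<j$, would be nonzero and would occupy independent blocks. By polarization, $\sigma(Y)\ge\binom p2$, a contradiction. Hence $U$ is isotropic, and $a=\rho/2$.

Regard $U$ as a space of linear forms in the first $\rho$ variables, and let $V$ be the space of all linear forms. Tangent vectors with zero upper left block and with $\xi\in\Xi'$ lie in $U\cdot V$. Since $T_QY\subseteq M$,
$$q:=\dim(M\cap U\cdot V)\ge an-o(n).\tag{8}$$

If $a=1$, then $U$ is spanned by a linear factor of $Q$. Choose a second smooth point of $Y$ sharing no factor with $Q$, and repeat the argument along a further subsequence. Replacing $U$ by the sum of the two lines, we obtain (8) with $a=2$.

So we may assume $a\ge2$. Counting the choices of $U$, of a $q$-dimensional subspace of $U\cdot V$, and of $M$ containing it, we get
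$$\operatorname{td}(L/\mathbb Q)\le an+q(an-q)+(c-q)m.$$
Therefore $D(L)\ge(a-o(1))nm$. ∎

## 7. The main estimate

**Proposition 7.1.** Let $n$ be sufficiently large, let $e\ge1$, and suppose $H:=h+\delta\ge3$. Let $L$ be a complex space of dimension $m=N_e+t-\delta$ satisfying one of the following.

- $(+)$ $\delta=t=1$, and $L$ is dependent.
- $(-)$ $\delta=0$, and $L$ is spanned by the families $Z_B$ of bad sets $B$.

Then $L\in\mathcal B_{e-\delta}$ or $D(L)>\Delta_{e-\delta}$.

*Proof.* Put
$$\mu=m-e+\delta=he+T(e-1)+t,\qquad \Delta=\Delta_{e-\delta}=H\mu-(n-1).$$
Suppose there is a sequence of counterexamples with $n\to\infty$. Thus $L\notin\mathcal B_{e-\delta}$ and $D(L)\le\Delta$.

A bad set exists in both cases. In case $(+)$, take the open set where $s_L$ is minimal.

No large $Y\subseteq M$ has a common linear factor $v$. Otherwise $\operatorname{span}Y=vU$ with $\dim U\ge y\ge H$, by (4). Then $Lv\subseteq U^\perp$ has dimension at most $n-H=e-\delta$.

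After passing to a subsequence, either $e\to\infty$ or $e$ is constant.

### Case A: $e\to\infty$

Let $P$ be the least positive integer with $P^2\ge2H\mu$. Note that $H\le3h/2$ and, eventually, $\mu\ge en/3$. The estimates below are uniform over the families considered.

**Step 1. Every large $Y\subseteq M$ has $y\ge P$.**

Suppose $y<P$, so that $y^2<3h\mu$. By (4), $w\le h$ and $w^2<27\mu/h$. Hence
$$\frac{wn}{\mu}\le\min\Big(\frac{3h}e,\ 9\sqrt{\tfrac1e+\tfrac1h}\Big)\longrightarrow0,$$
as one sees by separating $h\le\sqrt e$ from $h>\sqrt e$.

We have $r(e-a)\ge he-an$ and $T(e-w)\ge T(e-1)-we$. So (3) gives
$$\operatorname{ex}Y\ge\mu-2wn=(1-o(1))\mu .$$
Corollary 5.2 now yields $g\le(1+o(1))H$.

If $w\ge2$, then (4) gives $g\ge2H-2\ge4H/3$, which is impossible. So $w=1$, and hence $\rho\le2$. Since $y\ge H\ge3$, Lemma 6.1 leaves only one possibility: $H=3$, and $M$ contains all forms in two fixed linear forms. Counting parameters then gives
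$$D(L)\ge3m-2(n-2)>3(m-n+3)-(n-1)=\Delta,$$
a contradiction.

Since a large family exists, Step 1 gives $T(h)\ge c\ge P\to\infty$. Thus $h\to\infty$.

**Step 2. The span $L_0$ of all large families $Z\subseteq L$ with $z<P$ has dimension less than $T(e)$.**

Let $Z$ be such a family, of rank $k$. By (2), $t\le z$, so
$$z^2<3h(he+e^2+z).$$
As $h,e\to\infty$, this gives $z=o(he)$. Hence $k=o(h)$ and $t=o(he)$.

It follows that $\operatorname{ex}Z\ge h^2/3$ and $\Delta=O(h^2e+he^2)=o(h^2e^2)$. Corollary 5.2 gives $\dim L_0=o(e^2)$.

**Step 3. The contradiction.**

By Step 2 and Lemma 3.2, $L_0$ contains the main family of no dependent space. Also $L_0\ne L$. We draw two consequences.

First, some bad set $B$ has $Z_B\not\subseteq L_0$. In case $(+)$ use the main family of $L$, and in case $(-)$ use the spanning hypothesis. For this $B$, both $Y_B$ and $Z_B$ have dimension at least $P$.

Second, every $C\subseteq L$ with $\dim C<P$ has $s_C<t$ somewhere. Otherwise its main family would be large and of dimension less than $P$, and so would lie in $L_0$.

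Now consider a state with $\dim C=\dim G=l<P$. By Step 1, $G$ contains no large family. So Lemma 5.3(2) gives $\varepsilon(\bar Q)\ge1$ or $\varepsilon(\bar\Omega)\ge1$. Both $\bar Q$ and $\bar\Omega$ have transcendence degree at least $P-l>0$ over $F(L)$. A double step therefore lowers the potential by at least $P-l$.

Doing this for $l=0,\dots,P-1$ gives
$$D(L)\ge T(P)>H\mu>\Delta,$$
a contradiction.

### Case B: $e$ is constant

Fix a bad set $B$ and put $Y=Y_B$. Since $\rho\le2e$, we may assume that $\rho$ is constant. By (3), $y\ge\rho n/2-O(1)$. Also $m\ge n$ and $D(L)\le\Delta\le nm$. By Lemma 6.2, we may therefore assume that $\sigma(Y)\ge\eta n^2$ for a fixed $\eta>0$. By (7),
$$g\ge y+\eta n^2.$$

Corollary 5.2 gives $\operatorname{ex}Y=O(m/n)=O(1+t/n)$. Comparing with (3), we find $t=O(1)$ and $a=e$. Thus
$$y\ge en-O(1),\qquad D(L)\le(e+o(1))n^2.\tag{9}$$
Fix $\theta\in(0,1)$ with $\theta e^2+\eta>e$, and put $p=\lfloor\theta en\rfloor$.

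We claim that no large family $Z\subseteq L$ has $z\le p$. By (2), the rank of such a family would satisfy $k\le\theta n$. Its span would have dimension at least $\max(k,2e+1)$. For $k\ge2$ this follows from (2). For $k=1$ it follows from (2), (7) and $T(e+1)\ge2e+1$. Corollary 5.2 would then give
$$D(L)\ge\max(k,2e+1)\,T(h-k)\ge\big(e+\tfrac12-o(1)\big)n^2,$$
as one sees by separating $k\le\sqrt n$ from $k>\sqrt n$. This contradicts (9) and proves the claim.

By Lemma 5.3(1), we now have $\varepsilon(\bar Q)\ge1$ whenever $\dim C\le p$. Make $p$ double steps at generic points of $Y$, followed by $g-p$ single steps at generic points of $Y$. Each single step lowers the potential by at least $1$.

Each double step lowers it by at least $y$. Indeed, at that stage $G$ is spanned by $l<p\le g-y$ points which, together with $Q$, form a generic point of $Y^{l+1}$. Since $Y$ spans $g-y$ dimensions modulo $T_QY$, these $l$ points are independent modulo $T_QY$. So $Y\to M/G$ is an immersion at $Q$, and $\bar y\ge y$.

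Altogether,
$$D(L)\ge py+g-p\ge(\theta e^2+\eta-o(1))n^2,$$
contradicting (9). ∎

## 8. Models with $m\le n$

Here $d=1$. Take $e=t=1$ and $\delta=n-m+1$.

**Proposition 8.1.** Let $L$ be a model with $m\le n$, $n\ge3$ and $\operatorname{mlt}(L)>1$. Then $m\ge4$. If $n$ is sufficiently large, then either $L\supseteq\mathcal S_R$ for a plane $R$, or $D(L)>3c-2(n-2)$.

*Proof.* The space $L$ is dependent, so the open set $B$ where $s_L$ is minimal is bad. Put $Y=Y_B$, $Z=Z_B$ and $C=\operatorname{span}Z$, and let $k$ be the rank of $Z$. Lemma 3.2 gives $\dim C\ge3$.

Suppose $\dim C=3$. Then $k+1\le z\le3$, and we claim that $C=\mathcal S_R$ for a plane $R$.

- If $k=2$, then $\overline Z=C$ and (B) applies. A common factor would be a nonzero vector lying in every $W$, which is impossible.
- If $k=1$, the vectors $v$ with $vv^{\mathsf T}\in Z$ span only a plane. Otherwise $C$ would be congruent to the space of diagonal $3\times3$ matrices. That space has only three lines of rank one, whereas $z\ge2$.

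Since $\mathcal S_R$ contains no invertible matrix, $m\ge4$ in every case.

It remains to exclude a sequence with $n\to\infty$, $\dim C\ge4$ and $D(L)\le(\frac32+o(1))n^2$. By (2) and Corollary 5.2,
$$D(L)\ge\max(4,k)\,T(n-1-k).$$
This forces $k\sim n$, and hence $z\sim m\sim n$.

A form vanishing on the hyperplane $W=\{x=0\}$ is divisible by $x$. Thus $Y$ has rank at most $2$, and $y\ge n$ by (4). If $Y$ had a common factor $v$, then $xv\in M$ for general $x$. This would give $Lv=0$, which is impossible for a model. By Lemma 6.2, we may assume $\sigma(Y)\ge\eta n^2$ for a fixed $\eta>0$. We obtain a contradiction by proving
$$D(L)\ge\tfrac13(z-1)\,\sigma(Y).\tag{10}$$

Let $\mathcal F$ be the variety over $\overline{\mathbb Q}$ with generic point $L$. It is smooth at $L$, of codimension $D(L)$. Let $s$ be the value of $s_L$ on $B$. The condition that $s_{L'}\ge s$ on all of $\mathbb G$ is closed and defined over $\mathbb Q$, so it holds for every $L'\in\mathcal F$. For fixed $W\in B$, the spaces $L'\cap\mathcal S_W$ therefore form a vector bundle near $L$.

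Consequently, every $\phi\in T_L\mathcal F\subseteq\operatorname{Hom}(L,\mathcal S/L)=(L\otimes M)^*$ maps $L\cap\mathcal S_W$ into $(\mathcal S_W+L)/L$. So $\phi$ annihilates $\Omega\otimes Q$ for every point of the smooth irreducible variety
$$\Gamma=\{(W,\Omega,Q):\ W\in B,\ \ \Omega\in L\cap\mathcal S_W,\ \ Q\in M\cap\mathcal S_W^\perp\}.$$
Thus $D(L)$ is at least the dimension of the span of the functions $\alpha(\Omega)\beta(Q)$ on $\Gamma$, with $\alpha$ and $\beta$ linear.

At a general point of $\Gamma$, the maps to $Z$ and $Y$ are submersions. So there are $z-1$ functions $\alpha(\Omega)$ vanishing there with independent linear terms. There are also $\sigma(Y)$ functions $\beta(Q)$ vanishing there to second order with independent quadratic terms.

Choose each of these two sets of functions so that their lowest terms have distinct leading monomials. A cubic monomial is a variable times a quadratic monomial in at most three ways. The cubic terms of the products therefore have at least $(z-1)\sigma(Y)/3$ distinct leading monomials. This proves (10). ∎

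## 9. Proofs of Theorems 1.2 and 1.1

**Proof of Theorem 1.2.** Emptiness for $c\le n-e$ follows from (5). Now let $\operatorname{mlt}(L)\le e<d$, and take $\delta=0$ and $t=m-N_e$. By (5), $h\ge3$. We verify hypothesis $(-)$.

Let $L'$ be a proper complex subspace of $L$, and apply Lemma 2.1 to its real points. The projection of $P_e$ is a semialgebraic null set, so it lies in a proper subvariety of $\mathbb G$. Partition that subvariety into finitely many irreducible locally closed sets on which $s_L$ is constant.

Over one of these sets, say $B$ of codimension $i\ge1$, the set $P_e$ has dimension at least $he+t$. Hence $s_L\ge i+t$ and $f_M\ge i$ on $B$. So $B$ is bad, and $Z_B\not\subseteq L'$ by the definition of $P_e$. This proves $(-)$.

By Proposition 7.1, the part of $\{\operatorname{mlt}\le e\}$ outside $\mathcal B_e$ has codimension greater than $\Delta_e$. Inequality (6) and Lemma 4.1 finish the proof. ∎

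**Proof of Theorem 1.1.** For $m\le n$, combine Proposition 8.1 with Lemma 4.2. The count of pairs $(R,L)$ in that lemma also shows that the locus $L\supseteq\mathcal S_R$, with $R$ complex, has codimension at least $3c-2(n-2)$.

Let $c\le2$. Then (5) excludes $\operatorname{mlt}(L)<d$. If $\operatorname{mlt}(L)>d$, then $d=n-1$, and dependence puts every matrix $vv^{\mathsf T}$ in $L$. This forces $L=\mathcal S$ and $d=n$, a contradiction. So $\mathcal E$ is empty.

Finally, let $n<m\le N-3$, so that $2\le d\le n-2$. If $c\ge4$, then
$$c\ge\max(4,T(n-d))\ge n-d+2,$$
and Lemma 4.1 gives $\operatorname{codim}\mathcal E\le\Delta_{d-1}$. For $c=3$, Lemma 4.2 gives the same bound. By (6) and Theorem 1.2, it remains to show that a model with $\operatorname{mlt}(L)>d$ and $L\notin\mathcal B_{d-1}$ has $D(L)>\Delta_{d-1}$.

Put $q=N_d-m$, and choose generically a complex space $\tilde L\supseteq L$ of dimension $N_d$. Then
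$$\operatorname{td}(L/\mathbb Q)+q(c-q)=\operatorname{td}(L,\tilde L/\mathbb Q)\le\operatorname{td}(\tilde L/\mathbb Q)+mq,$$
which says that $D(\tilde L)\le D(L)$.

The space $\tilde L$ satisfies $(+)$ with $e=d$ and $H=n-d+1\ge3$. It does not lie in $\mathcal B_{d-1}$, because it contains $L$. Proposition 7.1 therefore gives
$$D(L)\ge D(\tilde L)>(n-d+1)(N_d-d+1)-(n-1)\ge(n-d+1)(m-d+1)-(n-1),$$
as required. ∎
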